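\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\overline{\mathbb H}}
\newcommand{\PR}{\mathbb P}
\newcommand{\EX}{\mathbb E}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\w}{\mathsf w}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\newcommand{\bP}{\mathbf P}
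\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{UST branches, multipoles, and fused multiple SLE(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that multiple boundary-to-boundary branches of a wired weighted spanning tree converge, as full curves, to multiple $\SLE(2)$ on any sequence of planar graphs whose random walk converges to Brownian motion. The simply connected domains may be arbitrarily rough, and the marked edges may collide in the limit, in any number and at any rates. The limit is a fused multiple $\SLE(2)$, which we show to be characterized by its resampling property. We also obtain the limits of link pattern probabilities and of boundary-visiting branches. The main tool is that the Poisson kernels of $k$ colliding boundary edges span a space converging to the multipoles of order at most $k$.
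\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A branch of a planar uniform spanning tree (UST) is a loop-erased random walk, and its scaling limit is $\SLE(2)$ \cite{Sch00,LSW04,Zha08a}. Karrila \cite[Theorem~2.1]{Kar20} proved that $N$ boundary-to-boundary branches converge to a local multiple $\SLE(2)$; together with \cite{Kar19}, this determines the limit of the full curves. That theorem assumes that the graphs are isoradial, with a uniform angle bound, and that the $2N$ marked edges tend to distinct prime ends. Our main result, Theorem~\ref{thm:main}, removes both assumptions. The graphs only need to satisfy an invariance principle, and the marked edges are arbitrary.

For one branch, universality under an invariance principle is due to Yadin and Yehudayoff \cite{YY11} in the radial case, and to Suzuki \cite{Suz14} and Uchiyama \cite{Uch17} in the chordal case. For colliding marked edges, the closest work is by Karrila, Lafay, Peltola and Roussillon \cite{KLPR24}. Building on \cite{KW11a,KW11b,KKP20}, they find the asymptotics of fused connection probabilities on the square lattice, under regularity assumptions near the marked points, and they describe the fusion limit of the initial segment of a multiple $\SLE(2)$ curve grown from an unfused point. For the discrete curves, precompactness on isoradial graphs is in \cite{Kar19}. An initial segment was identified in \cite[Theorem~6.1]{Kar20} when pairs of edges collide on flat boundary pieces of $\Z^2$. Branches meeting at an interior point of $\Z^2$ are studied in \cite{BLLP25}.

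In the continuum, a multiple SLE with distinct endpoints is determined by its resampling property \cite{MS16,BPW21}. Curves with common endpoints are treated in special configurations in \cite{MS16,HPW25}. Karrila, Peltola and Schoug \cite[Conjecture~4.3]{KPS26} conjectured existence and uniqueness for all fused link patterns and all $\kappa\in(0,8)$, and treated $\kappa=4$. Theorem~\ref{thm:main} gives the case $\kappa=2$.

When marked edges collide, the determinants expressing the partition functions cancel to high order. On a lattice with flat boundary this can be handled by discrete derivatives. On a general graph there are no such derivatives, and the invariance principle gives no control at small scales. We use planarity instead, in two ways. First, a linear combination of $k$ Poisson kernels has level sets with at most $k$ components, and we show that this forces its limit to be a multipole of order at most $k$ (Theorem~\ref{thm:multipole}). This is a discrete relative of the classical link between sign changes and growth of harmonic functions, see \cite{NPS05}. Second, a correlation inequality (Proposition~\ref{prop:corr}) keeps the branches away from the boundary and replaces crossing estimates at small scales.

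We work throughout with symmetric weights and simply connected domains, as in \cite{Kar20}. Non-reversible walks, which \cite{YY11,Uch17} allow for one curve, are not covered.

\subsection*{Organization} Section~\ref{sec:setup} states the results. Section~\ref{sec:comb} is combinatorial, Section~\ref{sec:obs} proves the convergence of the observables, and Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:further} treats link pattern probabilities and boundary visits. The basic estimates on discrete harmonic functions are proved in Appendix~\ref{app}.

\section{Setup and statement}\label{sec:setup}

\subsection{Planar networks and domains}

A \emph{planar network} is a connected simple graph with edge weights $\w(e)>0$, embedded in $\C$ with polygonal edges, such that all faces are bounded and every bounded set meets finitely many edges. Its random walk leaves a vertex along an edge chosen proportionally to $\w$. Curves are taken modulo reparametrization, with the uniform metric. On $\cH=\bH\cup\R\cup\{\infty\}$ we use the spherical metric.

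We consider planar networks $\Gamma_n$ satisfying the following invariance principle.
\begin{itemize}
\item[(IP)] There are vertices $o_n\to0$ such that, for every $R$, the walk from $o_n$ stopped on leaving $B(0,R)$ converges in law, as a curve, to Brownian motion stopped in the same way. The maximal diameter of the faces meeting $B(0,R)$ tends to zero.
\end{itemize}
Examples are isoradial lattices with bounded angles \cite{CS11} and almost every rescaled supercritical percolation cluster of $\Z^2$ \cite{BB07}.

A \emph{discrete domain} is a bounded simply connected open set $\Lambda$ whose boundary is a union of edges. Its \emph{interior vertices} are those in $\Lambda$, and a \emph{boundary edge} joins an interior vertex to $\partial\Lambda$. A \emph{convergent sequence} consists of uniformly bounded discrete domains $\Lambda_n$ of $\Gamma_n$ and conformal maps $\phi_n:\Lambda_n\to\bH$ whose inverses converge locally uniformly to a conformal map. We identify vertices, edges and paths in $\Lambda_n$ with their images under $\phi_n$, and write $H(p,r)=\{z\in\cH:|z-p|<r\}$ for $p\in\R$. Statements made at real points hold at $\infty$ after a M\"obius map.

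We use four standard facts \cite[Chapters~1--2]{Pom92}, \cite[Section~3.4]{Law05}.
\begin{itemize}
\item[(C1)] Uniformly bounded discrete domains containing a fixed disc have a convergent subsequence, for suitable maps $\phi_n$.
\item[(C2)] In a convergent sequence, connected subsets of $\Lambda_n$ of small Euclidean diameter have images of small diameter, uniformly in $n$. In particular the images of edges and faces shrink.
\item[(C3)] If the boundaries of simply connected domains converge as closed curves to a Jordan curve, then the normalized conformal maps from $\bH$ onto them converge uniformly.
\item[(C4)] The mapping-out function $g$ of a hull contained in $H(p,r)$ satisfies $|g(z)-z|\le3r$.
\end{itemize}

\subsection{The weighted spanning tree and its branches}

The wired weighted spanning tree of $\Lambda$ is a spanning tree of the graph in which all vertices of $\partial\Lambda$ are identified, chosen with probability proportional to the product of its edge weights. Let $\be=(e_1,\dots,e_{2N})$ be distinct boundary edges, ordered from left to right. Condition on the event that the tree paths from the interior ends of the odd edges reach the boundary through the even edges, each through a different one. Adding the odd edges gives $N$ chords with disjoint interior vertices, called the \emph{branches}. They pair the indices according to a planar pairing, or \emph{link pattern}, $\alpha\in\LP_N$. We write $\PR_N$ for the law of the branches, and $\PR_\alpha$ for their law given the pattern $\alpha$.

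\subsection{Multiple SLE(2)}

Let $x=(x_1\le\dots\le x_{2N})$ be real. A \emph{cluster} is a maximal set of indices with the same $x_j$. A link of $\alpha$ is \emph{internal} if its two indices belong to one cluster, and \emph{external} otherwise. Consider curves $\gamma_{ij}$ from $x_i$ to $x_j$, one for each link $\{i,j\}\in\alpha$. They form a \emph{regular configuration} if the internal ones are constant, and the external ones are simple, lie in $\bH$ apart from their endpoints, are disjoint in $\bH$, and leave each cluster in the order of their indices.

A \emph{multiple $\SLE(2)$ with data $(\alpha,x)$} is a law on regular configurations with the \emph{resampling property}: given the other curves, each external curve is a chordal $\SLE(2)$ in its component of their complement. For distinct $x_j$, there is exactly one such law \cite[Theorem~1.2]{BPW21}.

For distinct $x_j$ we also use the partition functions of \cite{KKP20,Kar20},
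\begin{equation}\label{eq:Zcont}
\cZ_\alpha(x)=\sum_{\beta\in\LP_N}m_{\alpha\beta}\det\Big(\frac1{\pi(x_{a_k}-x_{b_l})^2}\Big)_{k,l=1}^N,\qquad \cZ_N=\sum_{\alpha\in\LP_N}\cZ_\alpha .
\end{equation}
Here $\beta=\{\{a_k,b_k\}\}_k$ with $a_k<b_k$ and $a_1<\dots<a_N$, and $m_{\alpha\beta}$ are the constants in \eqref{eq:KW} below. One has $\cZ_\alpha>0$ \cite[Theorem~4.1]{KKP20}.

\subsection{The main result and some consequences}

Assume (IP). A convergent sequence with marked edges $\be_n$ is \emph{admissible for $(\alpha,x)$} if the $j$th edge converges to $x_j$ for each $j$, and the pattern $\alpha$ has positive probability for each $n$.

\begin{thm}[Convergence to fused multiple $\SLE(2)$]\label{thm:main}
Let $\alpha\in\LP_N$ and $x_1\le\dots\le x_{2N}$.
\begin{itemize}
\item[(a)] There is a unique multiple $\SLE(2)$ with data $(\alpha,x)$. Its law $\bP^x_\alpha$ is weakly continuous in $x$ on the closed set $\{x_1\le\dots\le x_{2N}\}$.
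\item[(b)] For every admissible sequence, the branches under $\PR_\alpha$, mapped by $\phi_n$, converge weakly as curves to $\bP^x_\alpha$.
\end{itemize}
\end{thm}

\begin{thm}[Link patterns]\label{thm:patterns}
Assume \textup{(IP)}, and let the marked edges of a convergent sequence tend to $x$.
\begin{itemize}
\item[(a)] If $\alpha,\beta$ have no internal links and $\PR_N[\alpha]>0$ for all $n$, then
\[
\lim_{n\to\infty}\frac{\PR_N[\beta]}{\PR_N[\alpha]}=\lim_{x'\to x}\frac{\cZ_\beta(x')}{\cZ_\alpha(x')}\in(0,\infty),
\]
where $x'$ runs over strictly increasing tuples.
\item[(b)] Suppose that $\PR_N$ is defined for all $n$, and let $\hat x_1<\dots<\hat x_{2\hat N}$ be the locations of the clusters of odd size. With probability tending to one, exactly one external branch ends at each odd cluster and none at an even cluster. The internal branches shrink to points, and the external ones converge weakly to
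\[
\sum_{\beta\in\LP_{\hat N}}\frac{\cZ_\beta(\hat x)}{\cZ_{\hat N}(\hat x)}\,\bP^{\hat x}_\beta .
\]
\end{itemize}
\end{thm}

For distinct $x_j$, the initial segments of $\bP_\alpha^x$ are the local multiple $\SLE(2)$ with partition function $\cZ_\alpha$ \cite{PW19}. So the two theorems extend \cite[Theorems~2.1 and~2.2]{Kar20}. If $\phi_n^{-1}$ converge uniformly on $\cH$, the curves also converge in the original domains.

\begin{rem}
It would not suffice to assume that the walk \emph{killed on $\partial\Lambda_n$} converges. In a square of $\delta\Z^2$, multiply by $M$ the weights of the lowest interior row and of the boundary edges below it. If $M$ grows fast enough as $\delta\to0$, the killed walk still converges, but a branch between two bottom edges stays in that row with probability tending to one.
\end{rem}

\section{The combinatorial model}\label{sec:comb}

\subsection{Partition functions}

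Fix a discrete domain $\Lambda$. Let $(L_\Lambda f)(v)=\sum_{u\sim v}\w(uv)(f(v)-f(u))$ act on functions on the interior vertices, with $f=0$ on $\partial\Lambda$. Let $G_\Lambda=L_\Lambda^{-1}$. A boundary edge used as an argument of $G_\Lambda$ stands for its interior end. Replacing $\Lambda$ by $\Lambda\setminus A$ means that the vertices of $A$ become boundary vertices.

For a family $\gamma$ of disjoint simple paths on the interior vertices, put
\[
\wt_\Lambda(\gamma)=\frac{\det L_{\Lambda\setminus\gamma}}{\det L_\Lambda}\prod_{e\in\gamma}\w(e).
\]
Let $Z^\Lambda_\alpha(\be)$ be the total weight of the families joining the interior ends of $\be$ according to $\alpha$. By the matrix-tree theorem, $\PR_\alpha[\gamma]=\wt_\Lambda(\gamma)/Z_\alpha^\Lambda$ and $\PR_N[\alpha]\propto Z^\Lambda_\alpha$. We use the following properties.
\begin{itemize}
\item[(W1)] \emph{Domain Markov property.} Let $\eta$ consist of entire branches and of segments grown from marked edges, each segment with its next edge. Let $\gamma'$ be the rest of $\gamma$. Then $\wt_\Lambda(\gamma)=c(\eta)\wt_{\Lambda\setminus\eta}(\gamma')$. Hence, given $\eta$, the rest is the same model in the slit domain, with the next edges as marked edges.
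\item[(W2)] \emph{Monotonicity.} The weight $\wt_\Lambda(\gamma)$ increases with $\Lambda$, since the ratio of determinants is a principal minor of $G_\Lambda$.
\item[(W3)] \emph{Fomin's formula} \cite{Fom01}. The determinant $\det(G_\Lambda(a_i,b_j))_{i,j\le k}$ is the sum of $\operatorname{sgn}(\sigma)\wt_\Lambda(\gamma)$ over permutations $\sigma$ and disjoint paths $\gamma$ from $a_i$ to $b_{\sigma(i)}$. If the $a_i$ and the $b_j$ lie on disjoint boundary arcs, only one $\sigma$ contributes. In particular, $Z=G(a,b)$ for one branch, and for boundary edges $a,b,c,d$ in cyclic order,
\begin{equation}\label{eq:ptolemy}
Z_{\{a,b\},\{c,d\}}=G(a,b)G(c,d)-G(a,c)G(b,d)\ge0 .
\end{equation}
\item[(W4)] \emph{The Kenyon--Wilson formula} \cite{KW11a,KW11b}, in the form of \cite[Theorem~3.1]{Kar20}. There are constants $m_{\alpha\beta}$, depending only on the link patterns, such that
\begin{equation}\label{eq:KW}
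Z^\Lambda_\alpha(\be)=\sum_{\beta\in\LP_N}m_{\alpha\beta}\det\big(G_\Lambda(e_{a_k},e_{b_l})\big)_{k,l=1}^N .
\end{equation}
\end{itemize}

\subsection{A correlation inequality}

Let $a,b$ be boundary edges with $G_\Lambda(a,b)>0$, and let $J$ be one of the two boundary arcs between them. A set $A$ of interior vertices is \emph{attached to $J$} if each of its vertices is joined within $A$ to a boundary edge of $J$. Write $K(A)=G_{\Lambda\setminus A}(a,b)$. The continuum analogue of the next statement follows from the Poissonian description of one-sided restriction measures \cite{Wer05}.

\begin{prop}\label{prop:corr}
If $A$ and $A'$ are attached to $J$, then $K(A\cup A')K(\emptyset)\ge K(A)K(A')$.
\end{prop}

\begin{proof}
Let $S$, $S\cup\{x\}$ and $S\cup\{y\}$ be attached to $J$, with $K:=K(S)>0$. We first show that
\begin{equation}\label{eq:local}
K(S\cup\{x,y\})\,K\ge K_xK_y,\qquad K_x:=K(S\cup\{x\}),\quad K_y:=K(S\cup\{y\}).
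\end{equation}
This is clear unless $x,y$ are distinct and outside $S$. In that case let $G=G_{\Lambda\setminus S}$, so that $K_x=K-G_{ax}G_{xb}/G_{xx}$. The minor of $G$ with rows $a,x,y$ and columns $b,x,y$ equals $K(S\cup\{x,y\})(G_{xx}G_{yy}-G_{xy}^2)$. The Desnanot--Jacobi identity therefore gives
\[
K\,K(S\cup\{x,y\})\,(G_{xx}G_{yy}-G_{xy}^2)=K_xK_yG_{xx}G_{yy}-PQ,
\]
where $P=KG_{xy}-G_{ay}G_{xb}$ and $Q=KG_{xy}-G_{ax}G_{yb}$.

Counting only the walks from $a$ to $y$ that visit $x$ gives $G_{ay}\ge G_{ax}G_{xy}/G_{xx}$. Hence $P\le G_{xy}K_x$, and similarly $Q\le G_{xy}K_y$. Now slit $\Lambda$ along a spanning forest of $S$ rooted on $J$. In the slit domain, $x$ and $y$ are interior ends of boundary edges on the same arc between $a$ and $b$. By \eqref{eq:ptolemy}, at least one of $P,Q$ is nonnegative. Thus $PQ\le G_{xy}^2K_xK_y$, and \eqref{eq:local} follows.

We may assume that $K(A)K(A')>0$. Build $A$ and $A'$ one vertex at a time through attached sets $A_i$ and $A'_j$, and put $f(i,j)=K(A_i\cup A'_j)$. By \eqref{eq:local} and induction, all $f(i,j)$ are positive and $f(i+1,j+1)f(i,j)\ge f(i+1,j)f(i,j+1)$. Multiply these inequalities.
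\end{proof}

\begin{cor}\label{cor:corr}
Let $\{i,j\}\in\alpha$, and suppose that all other marked edges lie on one arc $J$ between $e_i$ and $e_j$. If $A$ is attached to $J$, then
\[
\PR_\alpha[\gamma_{ij}\cap A=\emptyset]\ge G_{\Lambda\setminus A}(e_i,e_j)/G_\Lambda(e_i,e_j).
\]
\end{cor}

\begin{proof}
The vertex set $A'$ of the other branches is attached to $J$. Given these branches, the probability is at least $K(A\cup A')/K(A')$ by (W1) and (W2).
\end{proof}

\section{Observable convergence results}\label{sec:obs}

From now on (IP) holds and all domains lie in a fixed disc. Let $(\Lambda_n,\phi_n)$ be convergent. Write $G_n=G_{\Lambda_n}$ and $\langle\mu,f\rangle=\sum_v\mu(v)f(v)$. The continuum kernels are
\[
\cG(z,z')=\frac1{2\pi}\log\Big|\frac{z-\bar z'}{z-z'}\Big|,\qquad \cP(z,p)=-\frac1\pi\Im\frac1{z-p}=\partial_y\cG(z,p+iy)\big|_{y=0}.
\]
Convergence \emph{off $p$} means uniform convergence on the vertices in compact subsets of $\cH\setminus\{p\}$. The following is proved in Appendix~\ref{app}.

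\begin{prop}\label{prop:basic}
After multiplying all weights of each $\Gamma_n$ by a suitable constant, the following hold for every convergent sequence.
\begin{itemize}
\item[(i)] Let $O\subset\cH$ be relatively open. Let $f_n$ be uniformly bounded and discrete harmonic in $O$, with a constant boundary value $c$ on $O\cap\partial\bH$. Then a subsequence converges locally uniformly in $O$ to a harmonic function with boundary value $c$. This also holds for domains bounded by parts of edges, with functions that are linear along edges.
\item[(ii)] If $z_n\to z\in\bH$, then $G_n(\cdot,z_n)\to\cG(\cdot,z)$ off $z$.
\item[(iii)] Let $T=\{z\in\cH: r\le|z-p|\le2r\}$. There is $C$ such that, for large $n$, all $\mu$ supported in $H(p,r)$ and all $\nu$ supported outside $H(p,2r)$ satisfy
\[
|\langle\mu,G_n\nu\rangle|\le C\max_T|G_n\mu|\,\max_T|G_n\nu| .
\]
\end{itemize}
\end{prop}

\subsection{Multipoles}

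Let $\ba_n$ be a $k$-tuple of boundary edges, all converging to $p\in\R$. A \emph{charge} on $\ba_n$ is a vector $\mu\in\R^k$, placed at the interior ends of these edges. Then $G_n\mu$ is the discrete harmonic function with boundary value $\mu_j/\w(a_j)$ at the end of the $j$th edge, and zero at the ends of all other boundary edges. Define the space of \emph{multipoles}
\[
\cM_k(p)=\operatorname{span}\{\partial_p^m\cP(\cdot,p):0\le m<k\}=\Big\{\Im\sum_{m=1}^k\frac{c_m}{(z-p)^m}:c_m\in\R\Big\}.
\]
Fix a disc $B_0$ whose closure lies in $\bH$.

\begin{thm}\label{thm:multipole}
Let $\mu_n$ be charges on $\ba_n$ such that $u_n=G_n\mu_n$ is uniformly bounded on $B_0$. Then a subsequence of $u_n$ converges off $p$ to an element of $\cM_k(p)$.
\end{thm}

\begin{proof}
\emph{Step 1: level sets.} Extend $u_n$ linearly along the edges, and take levels $M_n>\max_{B_0}|u_n|$. By the maximum principle, each component of the subset $\{|u_n|\ge M_n\}$ of the edges reaches $\partial\Lambda_n$, and does so only through edges of $\ba_n$. Remove this subset from $\Lambda_n$, and let $U_n$ be the component containing the centre of $B_0$. It is simply connected, and by (C1) we may assume that it converges, with conformal maps $\psi_n\to\psi$ onto $\bH$.

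The function $u_n/M_n$ is discrete harmonic in $U_n$ and bounded by one. Apart from the feet of the $k$ marked edges, its boundary values are $0$ on $\partial\Lambda_n$ and $\pm1$ on the level set. An arc of prime ends of $U_n$ lying on the level set can end only at the foot of a marked edge, on one of the two sides of that edge. There are thus at most $k$ such arcs. Along a subsequence their endpoints and signs converge. By Proposition~\ref{prop:basic}(i),
\begin{equation}\label{eq:step}
u_n/M_n\to h\circ\psi\quad\text{locally uniformly},
\end{equation}
where $h$ is the Poisson integral of a step function equal to $1$ on $k_+$ arcs, to $-1$ on $k_-$ arcs, and to $0$ elsewhere, with $k_++k_-\le k$.

\emph{Step 2: boundedness.} Fix $r>0$, and suppose that $M_n:=\max_{\cH\setminus H(p,r)}|u_n|\to\infty$ along a subsequence. The level set then contains a path from a marked edge to the outside of $H(p,r)$. Brownian motion from the centre of $B_0$ hits such a path before $\R$ with probability at least $c(r)>0$. So the nonzero arcs have harmonic measure at least $c(r)$ in $U_n$, and $h\not\equiv0$. But $u_n/M_n\to0$ on $B_0$, which contradicts \eqref{eq:step}.

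Hence $u_n$ is bounded outside every neighbourhood of $p$. By Proposition~\ref{prop:basic}(i), a subsequence converges off $p$ to a harmonic function $u$ vanishing on $\partial\bH\setminus\{p\}$. By reflection, $u=\Im F$, where $F$ is holomorphic on $\hat\C\setminus\{p\}$ and $F(\bar z)=\overline{F(z)}$.

\emph{Step 3: the order of the pole.} We show that $F$ takes each value $c$ with $\Im c>0$ at most $k$ times. Otherwise, by reflection, there are $k+1$ points in $\bH$ at which $F\in\{c,\bar c\}$. Choose a connected open set $O$, relatively compact in $\bH$, containing them and $B_0$. Apply Step 1 with a constant level $M>\sup_O|u|$. Then $U_n\supset O$ for large $n$. On $O$ we obtain $F=M\,\Phi\circ\psi$, where $\Phi$ is holomorphic in $\bH$ and $\Im\Phi=h$.

Let $0<t<1$. Follow $\partial\bH$, avoiding the jumps of the step function along small semicircles. On such a semicircle, $h$ is $C^1$-close to an affine function of the angle. So $h$ crosses the value $t$ exactly $2k_+$ times along the contour. By the argument principle, $\Phi$ takes any value with imaginary part $t$ at most $k_+$ times. Likewise it takes any value with imaginary part $-t$ at most $k_-$ times. Since $k_++k_-\le k$, this is a contradiction.

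By Picard's theorem, $p$ is not an essential singularity. So $F$ is rational of degree at most $k$, and $u\in\cM_k(p)$.
\end{proof}

Call $\ba_n$ \emph{nondegenerate} if $G_n\mu$ vanishes on $B_0$ only for $\mu=0$.

\begin{cor}\label{cor:basis}
\textup{(a)} Let $r>0$. For large $n$, if $\ba_n$ is degenerate, then some charge $\mu\ne0$ has $G_n\mu=0$ outside $H(p,r)$.

\textup{(b)} If $\ba_n$ is nondegenerate, then for large $n$ there are bases $\mu_n^0,\dots,\mu_n^{k-1}$ of $\R^k$ such that $G_n\mu_n^m\to\partial_p^m\cP(\cdot,p)$ off $p$.
\end{cor}

\begin{proof}
For (a), take $\mu\neq0$ with $G_n\mu=0$ on $B_0$. If the claim failed for infinitely many $n$, large multiples of these charges would contradict the theorem.

For (b), choose $k$ points of $B_0$ at which no nonzero element of $\cM_k(p)$ vanishes simultaneously, and vertices $z_j^n$ converging to them. The theorem gives $\max_{B_0}|G_n\mu|\le C\max_j|G_n\mu(z_j^n)|$ for large $n$ and all $\mu$. We may therefore define $\mu_n^m$ by requiring that $G_n\mu_n^m$ agree with $\partial_p^m\cP(\cdot,p)$ at these vertices. The theorem then gives the convergence.
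\end{proof}

In particular, a nondegenerate edge $a_n\to p$ has a normalization $s(a_n)=s_{\Lambda_n}(a_n)>0$ with $G_n(\cdot,a_n)/s(a_n)\to\cP(\cdot,p)$. Every real point is a limit of nondegenerate edges. Indeed, by Proposition~\ref{prop:basic}(i), the discrete harmonic measure of any interval has a positive limit.

\subsection{Pairings and subdomains}

\begin{lem}\label{lem:pair}
Let $\mu_n$ be charges on $\ba_n$ with $G_n\mu_n\to\partial_p^m\cP(\cdot,p)$ off $p$. Let $\nu_n$ be supported outside $H(p,3r)$, and suppose that $G_n\nu_n\to v$ locally uniformly in $H(p,3r)$. Then $\langle\mu_n,G_n\nu_n\rangle\to\partial_x^m\partial_yv(p)$.
\end{lem}

\begin{proof}
Fix $\eps>0$. By reflection and finite differences, there are finitely many $z_j\in H(p,r/4)\cap\bH$ and $b_j\in\R$ such that
\[
\Big|\sum_jb_jf(z_j)-\partial_x^m\partial_yf(p)\Big|\le\eps\sup_{H(p,r/2)}|f|
\]
for all harmonic $f$ vanishing on $\R$. Let $\tilde\mu_n$ put mass $b_j$ at a vertex converging to $z_j$. Taking $f=\cG(z,\cdot)$ and using Proposition~\ref{prop:basic}(ii), we get $\max_T|G_n(\mu_n-\tilde\mu_n)|=O(\eps)$ for large $n$. By part (iii), $\langle\mu_n-\tilde\mu_n,G_n\nu_n\rangle=O(\eps)$. Finally, $\langle\tilde\mu_n,G_n\nu_n\rangle\to\sum_jb_jv(z_j)=\partial_x^m\partial_yv(p)+O(\eps)$.
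\end{proof}

\begin{lem}\label{lem:sub}
Let $(D_n,\psi_n)$ be convergent, with $H(p,r)\cap\bH\subset D_n\subset\Lambda_n$. Let $g=\lim\psi_n\circ\phi_n^{-1}$, extended near $p$ by reflection, and assume $g(p)\neq\infty$. If $G_n\mu_n\to u\in\cM_k(p)$, then in the coordinates $\psi_n$ we have $G_{D_n}\mu_n\to u^D$. Here $u^D$ is the unique element of $\cM_k(g(p))$ for which $u^D\circ g-u$ is bounded near $p$. The map $u\mapsto u^D$ is a linear bijection. For one edge, $s_{D_n}(a_n)/s_{\Lambda_n}(a_n)\to g'(p)$.
\end{lem}

\begin{proof}
The function $G_n\mu_n-G_{D_n}\mu_n$ is discrete harmonic in $D_n$ with uniformly bounded boundary values, so it is uniformly bounded. Apply Theorem~\ref{thm:multipole} in $D_n$, and note that a multipole is determined by its singular part.
\end{proof}

\begin{lem}\label{lem:two}
Let $a_n\to p$ and $b_n\to q$ be distinct boundary edges.
\begin{itemize}
\item[(a)] If both are nondegenerate, then $G_n(a_n,b_n)/(s(a_n)s(b_n))\to1/(\pi(p-q)^2)$. This is read as $\infty$ if $p=q$.
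\item[(b)] Suppose that $G_n(a_n,b_n)>0$, and let $A_n$ be vertex sets staying away from $p$ and $q$. If $p=q$, or if $A_n$ shrinks to a boundary point, then $G_{\Lambda_n\setminus A_n}(a_n,b_n)/G_n(a_n,b_n)\to1$.
\end{itemize}
\end{lem}

\begin{proof}
For $p\ne q$, part (a) is Lemma~\ref{lem:pair}. For $p=q$, apply \eqref{eq:ptolemy} with nondegenerate edges $c_n,d_n$ converging to $p\pm\rho$. This bounds the lower limit from below by $4/(\pi\rho^2)$, and $\rho$ is arbitrary.

In (b), if one of the edges is degenerate, the ratio is eventually one by Corollary~\ref{cor:basis}(a). Otherwise write $G_n(\cdot,a_n)-G_{\Lambda_n\setminus A_n}(\cdot,a_n)=G_n\nu_n$, where $\nu_n$ is supported on $A_n$. By the maximum principle, $0\le G_n\nu_n\le\max_{A_n}G_n(\cdot,a_n)$. Proposition~\ref{prop:basic}(iii), applied around $q$, gives
\[
G_n\nu_n(b_n)\le C\,s(b_n)\max_{A_n}G_n(\cdot,a_n).
\]
The right-hand side is $O(s(a_n)s(b_n))$, and it is $o(s(a_n)s(b_n))$ if $A_n$ shrinks to a boundary point. Now use (a).
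\end{proof}

\begin{lem}\label{lem:rainbow}
Let $\ba_n,\ba'_n$ be nondegenerate $k$-tuples converging to $p$. There are numbers $\lambda_n\ne0$ such that, for every $r>0$,
\[
\det G_D(\ba_n',\by)=(1+o(1))\,\lambda_n\det G_D(\ba_n,\by).
\]
The error is uniform over all discrete domains with $H(p,r)\cap\bH\subset D\subset\Lambda_n$ and all $k$-tuples $\by$ of boundary edges of $D$ outside $H(p,r)$.
\end{lem}

\begin{proof}
Let $(\mu_n^m)$ and $(\mu_n'^m)$ be the bases of Corollary~\ref{cor:basis}(b), and put $\lambda_n=\det(\mu_n^m)/\det(\mu_n'^m)$. By (C1), it suffices to consider a convergent sequence $D_n$ in which the edges $\by_n$ converge to real points $q_1,\dots,q_d$, with multiplicities $k_1,\dots,k_d$. These points differ from the limit $p'$ of $\ba_n$ and $\ba_n'$.

If the group of edges tending to some $q_i$ is degenerate, both determinants vanish by Corollary~\ref{cor:basis}(a). Otherwise each group has a basis $(\nu_n^{i,l})_{l<k_i}$ as in Corollary~\ref{cor:basis}(b). By Lemma~\ref{lem:sub}, $G_{D_n}\mu_n^m$ and $G_{D_n}\mu_n'^m$ have the same limit $u_m$, and the $u_m$ form a basis of $\cM_k(p')$. By Lemma~\ref{lem:pair}, the two matrices $\langle\nu_n^{i,l},G_{D_n}\mu_n^m\rangle$ and $\langle\nu_n^{i,l},G_{D_n}\mu_n'^m\rangle$ both converge to $(\partial_x^l\partial_yu_m(q_i))$.

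This matrix is invertible. Indeed, a nonzero $u\in\cM_k(p')$ has $\partial_yu(x)=Q(x)/(x-p')^{k+1}$ on $\R$, where $Q\neq0$ is a polynomial of degree less than $k$, and $Q$ cannot have $k$ zeros. So the ratio of the determinants of the two matrices tends to one, which is the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{One branch}

The argument in this subsection is that of \cite{LSW04,Zha08a}, with the inputs of Section~\ref{sec:obs}. We include it because the hypotheses of \cite{Suz14,Uch17} differ from ours.

\begin{prop}\label{prop:one}
If $a_n\to p$, $b_n\to q\neq p$ and $G_n(a_n,b_n)>0$, then the branch between $a_n$ and $b_n$ converges weakly to chordal $\SLE(2)$ from $p$ to $q$.
\end{prop}

\begin{proof}
Map the endpoints to $0$ and $\infty$. The edges are nondegenerate by Corollary~\ref{cor:basis}(a), so there are $s_n$ with $G_n(\cdot,b_n)/s_n\to\Im z$. Let $W$ and $g_t$ be the driving function and the Loewner maps of the branch. After $m$ steps, let $D_m$ be the slit domain, $a^{(m)}$ the next edge, and $t_m$ the Loewner time. Put
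\[
X_m(z)=s_n\,G_{D_m}(z,a^{(m)})\big/G_{D_m}(a^{(m)},b_n).
\]
Let $D=D_m$, and let $v$ be the interior end of $a^{(m)}$. The next vertex is $y$ with probability $\w(vy)G_D(v,v)G_{D\setminus v}(y,b_n)/G_D(v,b_n)$. Moreover, $G_D(v,z)=G_D(v,v)\sum_y\w(vy)G_{D\setminus v}(y,z)$ for $z\neq v$. So $X_m(z)$ is a martingale as long as $z$ remains connected to $b_n$.

Consider initial segments on which $t$ and $|W|$ are bounded by a constant. Their hulls are uniformly bounded. By Lemma~\ref{lem:sub}, $G_{D_m}(\cdot,b_n)/s_n$ is close to $\Im g_{t_m}$. With Lemma~\ref{lem:pair} and compactness, this gives
\[
X_m(z)=\cP(g_{t_m}(z),W_{t_m})+o(1),
\]
uniformly over such segments and over $z$ with $g_{t_m}(z)-W_{t_m}$ in a compact subset of $\bH$. Such $z$ are connected to $b_n$. By (C2), one step changes $t$ and $W$ by $o(1)$.

Fix a small $\eps$. Observe the branch at the successive steps at which $t$ has increased by $\eps^2$ or $W$ has moved by $\eps$ since the previous observation. Between two observations, $\zeta=g_t(z)-W_t$ satisfies
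\[
\Delta\frac1\zeta=\frac{\Delta W}{\zeta^2}+\frac{(\Delta W)^2-2\Delta t}{\zeta^3}+O(\eps^3).
\]
Take imaginary parts, with $z$ chosen so that $\zeta=i+o(1)$ and then $\zeta=1+i+o(1)$. For large $n$, the martingale property gives, conditionally on the past,
\[
\EX[\Delta W]=O(\eps^3),\qquad \EX[(\Delta W)^2-2\Delta t]=O(\eps^3).
\]
Since $(\Delta W)^2+\Delta t\ge\eps^2$, also $\EX[\Delta t]\ge\eps^2/4$. So the expected number of observations in bounded time is $O(\eps^{-2})$. The accumulated drift of $W$, and the partial sums of $(\Delta W)^2-2\Delta t$, are therefore $O(\eps)$ in probability. The martingale central limit theorem \cite[Theorem~7.1.4]{EK86} shows that $W$ converges to $\sqrt2$ times Brownian motion, first up to the time when $t$ or $|W|$ exceeds a constant, and hence on all bounded intervals.

The weights are symmetric, so the same holds for the reversed branch. By \cite[Corollary~1.8]{SS12}, random simple chords converge in the uniform metric to $\SLE(\kappa)$, $\kappa\le4$, if their forward and reversed driving functions both converge to that of $\SLE(\kappa)$.
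\end{proof}

\subsection{Distinct marked points}

Here we follow the cascade construction of \cite{PW19}.

\begin{prop}\label{prop:distinct}
Let $x_1<\dots<x_{2N}$. For nondegenerate marked edges converging to $x$,
\begin{equation}\label{eq:Zlimit}
Z_\alpha^{\Lambda_n}(\be_n)\Big/\prod_js(e_j)\to\cZ_\alpha(x)>0.
\end{equation}
For every admissible sequence, the branches converge weakly to a law $\bQ^x_\alpha$ on regular configurations, which depends only on $(\alpha,x)$.
\end{prop}

\begin{proof}
The limit \eqref{eq:Zlimit} follows from \eqref{eq:KW} and Lemma~\ref{lem:two}(a). In an admissible sequence the edges are eventually nondegenerate, by Corollary~\ref{cor:basis}(a).

We use induction on $N$. Choose a link $\{i,i+1\}\in\alpha$, and let $\hat\alpha$ and $\check x$ be the remaining links and points. By (W1) and (W2), the branch $\gamma$ of this link has the law of a single branch weighted by
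\[
Y_n(\gamma)=Z_{\hat\alpha}^{\Lambda_n\setminus\gamma}/Z_{\hat\alpha}^{\Lambda_n}\in[0,1].
\]
Suppose that $\gamma_n$ converges uniformly to a simple chord $\gamma$, and let $g_n$ and $g$ be the mapping-out functions. By \eqref{eq:Zlimit} and Lemma~\ref{lem:sub},
\[
Y_n(\gamma_n)\to\frac{\cZ_{\hat\alpha}(g(\check x))}{\cZ_{\hat\alpha}(\check x)}\prod_{j\ne i,i+1}g'(x_j)>0 .
\]
By (C3), $g_n^{-1}\to g^{-1}$ uniformly. So, by induction, the conditional law of the other branches converges to the image of $\bQ_{\hat\alpha}^{g(\check x)}$ under $g^{-1}$. Proposition~\ref{prop:one}, Skorokhod's representation and dominated convergence complete the proof.
\end{proof}

\subsection{Avoiding the boundary}

From now on $x$ is arbitrary.

\begin{lem}\label{lem:avoid}
Consider an admissible sequence for $(\alpha,x)$.
\begin{itemize}
\item[(a)] If $\{i,j\}\in\alpha$ and $z\in\R\setminus\{x_i,x_j\}$, then $\lim_{r\to0}\limsup_n\PR_\alpha[\gamma_{ij}\text{ meets }H(z,r)]=0$.
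\item[(b)] If $\{i,i+1\}\in\alpha$ and $x_i=x_{i+1}$, then the diameter of $\gamma_{i,i+1}$ tends to zero in probability.
\end{itemize}
\end{lem}

\begin{proof}
Since the faces shrink, any curve from a vertex to the boundary can be followed within distance $o(1)$ by a lattice path. In (b), with $p=x_i$ and $r$ fixed, the vertices outside $H(p,2r)$ are therefore contained in a set $A_n$ that avoids $H(p,r)$ and is attached to the long arc between $e_i$ and $e_{i+1}$. Corollary~\ref{cor:corr} and Lemma~\ref{lem:two}(b) prove (b).

For (a), fix $z$. Each link not ending at $z$ has an \emph{inner arc}, the boundary arc between its edges that does not contain $z$. We use induction on the number of links ending on the inner arc of $\{i,j\}$. None of these links ends at $z$. By induction, given $\eps$, their branches avoid some $H(z,r)$ with probability at least $1-\eps$ for large $n$. We may take $x_i,x_j\notin H(z,2r)$.

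Condition on these branches, and let $D_n$ be the component of their complement containing $H(z,r)\cap\bH$. In $D_n$, all remaining marked edges other than $e_i,e_j$ lie on the arc containing $z$. Along any sequence of such conditionings, (C1) gives a convergent subsequence, in which the limits of $e_i$ and $e_j$ differ from the image of $z$. If $r_n\to0$, the vertices of $H(z,r_n)$ are contained in a set attached to that arc and shrinking to $z$. By Corollary~\ref{cor:corr} and Lemma~\ref{lem:two}(b), the conditional probability that $\gamma_{ij}$ meets this set tends to zero. Since $r_n$ and $\eps$ are arbitrary, (a) follows.
\end{proof}

\subsection{Precompactness}

\begin{prop}\label{prop:tight}
If $\alpha$ has no internal links, then for every admissible sequence the laws of the branches are tight, and all their subsequential limits are supported on regular configurations.
\end{prop}

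\begin{proof}
We use induction on $2N-\#\{x_1,\dots,x_{2N}\}$, starting from Proposition~\ref{prop:distinct}. Take a cluster of size at least two, located at $p$, and let $i$ be its smallest index. Fix $\eps>0$ and $R$ much smaller than the distances between clusters. Grow the branch from $e_i$ until its next edge would leave $H(p,R)$. Call this segment $\eta$, and let $g$ be its mapping-out function.

By Lemma~\ref{lem:avoid}(a), there is $\delta\in(0,R/2)$ such that, for large $n$, $\eta$ and its next edge avoid $H(p+R,\delta)$ with probability at least $1-\eps$. Call such $\eta$ \emph{good}. A Brownian motion from far away has a chance, depending only on $R$ and $\delta$, to enter $H(p,R)$ within $H(p+R,\delta)$ and then to follow the semicircle of radius $R-\delta/2$ around $p$ closely to its left end. If $\eta$ is good, such a path first hits $\eta$ on its right side. So $g$ maps the right side of $\eta$ onto an interval of length at least $c(R,\delta)>0$. This interval separates the new $i$th marked edge from $e_{i+1}$.

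By (C4), $g$ moves points by at most $3R$, so different clusters remain separated. Hence any sequence of good segments has a subsequence for which the slit domains, with the maps $g\circ\phi_n$, are admissible for some $(\alpha,x')$ with fewer coincidences and no internal links. Let $\gamma'$ be the image under $g$ of the unexplored parts of the branches. By (W1) and the induction hypothesis, the conditional laws of $\gamma'$ given good $\eta$ form a relatively compact family. All its limit points as $n\to\infty$ are supported on regular configurations.

The full configuration $\gamma$ is within distance $O(R)$ of $\gamma'$. Since $R$ and $\eps$ are arbitrary, the laws of $\gamma$ are tight.

For regularity, take a joint subsequential limit $(\gamma,\gamma',f)$ of $(\gamma,\gamma',g^{-1})$ on the good event. Then $\gamma'$ is regular, and $f$ maps $\bH$ conformally into $\bH$. Apart from initial and final pieces of diameter $O(R)$, the curves of $\gamma$ are images under $f$ of subarcs of the curves of $\gamma'$ lying in $\bH$. Thus they are simple, disjoint and contained in $\bH$. Letting $\eps\to0$ and $R\to0$ proves regularity; the order at each cluster is inherited from the discrete curves.
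\end{proof}

\subsection{Exchanging a cluster}

\begin{prop}\label{prop:exchange}
Let $\be_n$ be admissible for $(\alpha,x)$, where $\alpha$ has no internal links. Let $\ba_n$ be the $k\ge1$ edges of one cluster, located at $p$. Then $\ba_n$ is nondegenerate for large $n$. Replace it by another nondegenerate ordered $k$-tuple $\ba_n'$ converging to $p$, and call the resulting marked edges $\be_n'$. Then
\[
Z_\alpha(\be_n')=(1+o(1))\,|\lambda_n|\,Z_\alpha(\be_n),
\]
with $\lambda_n$ from Lemma~\ref{lem:rainbow}, and the Prokhorov distance between the two laws of the branches tends to zero.
\end{prop}

\begin{proof}
Write $\PR_\alpha$ and $\PR'_\alpha$ for the two laws. For small $r$, let $E_r$ be the event that the branches not ending in the cluster have no vertex in $H(p,r)$. On $E_r$, let $\eta$ consist of those branches, together with the other $k$ branches grown from their far ends until the next vertex lies in $H(p,r)$. Let $\by$ be the next edges, and let $D$ be the component of $\Lambda_n\setminus\eta$ containing $H(p,r/2)\cap\bH$.

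The rest of the configuration joins $\by$ to the cluster, and planarity allows only one matching. By (W1) and (W3), the total weight of the configurations extending $\eta$ is
\begin{equation}\label{eq:eta}
c(\eta)\,|\det G_D(\ba_n,\by)|.
\end{equation}
For $\be_n'$ the same formula holds with $\ba_n'$, and with the same $c(\eta)$.

By Lemma~\ref{lem:avoid}(a), $\lim_{r\to0}\liminf_n\PR_\alpha[E_r]=1$. In particular, some of the determinants \eqref{eq:eta} are nonzero. If $\ba_n$ were degenerate, Corollary~\ref{cor:basis}(a) would give $\mu\ne0$ with $G_n\mu=0$ outside $H(p,r/4)$. Then $G_D\mu=G_n\mu$ would vanish at $\by$, and all these determinants would be zero. So $\ba_n$ is nondegenerate.

Lemma~\ref{lem:rainbow} and \eqref{eq:eta} now show that $Z_\alpha(\be_n')>0$, that
\[
Z_\alpha(\be_n')\,\PR'_\alpha[E_r]=(1+o(1))\,|\lambda_n|\,Z_\alpha(\be_n)\,\PR_\alpha[E_r],
\]
and that the two laws of $\eta$ given $E_r$ are at total variation distance $o(1)$. Lemma~\ref{lem:avoid}(a) applies to $\be_n'$ as well. Letting $r\to0$ gives the asymptotics of the partition functions.

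By Proposition~\ref{prop:tight}, under either law the limiting curves visit $p$ only at an endpoint. So the parts of the branches outside $\eta$ have diameters tending to zero in probability, as $n\to\infty$ and then $r\to0$. This gives the statement on the laws.
\end{proof}

\subsection{Convergence}\label{subsec:conv}

Suppose first that $\alpha$ has no internal links, and let $\be_n$ be admissible. Let $x^m\to x$ be strictly increasing tuples. For each $m$, choose nondegenerate edges $\be_n^m$ converging to $x^m$. For large $n$, the edges of $\be_n^m$ indexed by any cluster of $x$ form a nondegenerate tuple, because Poisson kernels at distinct points are linearly independent.

Let $m(n)\to\infty$ slowly enough, taking all large values. By Proposition~\ref{prop:distinct}, $\be_n^{m(n)}$ is admissible for $(\alpha,x)$, and the law of its branches is within $o(1)$ of $\bQ_\alpha^{x^{m(n)}}$. Exchanging the clusters one at a time by Proposition~\ref{prop:exchange}, we obtain
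\begin{equation}\label{eq:diag}
d\big(\text{law of the branches for }\be_n,\ \bQ_\alpha^{x^{m(n)}}\big)\to0,
\end{equation}
where $d$ is the Prokhorov distance.

Apply this construction, say on square lattices, to two sequences $x^m,\tilde x^m\to x$ with a common $m(n)$. It gives $d(\bQ_\alpha^{x^m},\bQ_\alpha^{\tilde x^m})\to0$. By the Cauchy criterion, $\bQ^{x'}_\alpha$ has a limit $\bQ^x_\alpha$ as $x'\to x$ through strictly increasing tuples. By \eqref{eq:diag}, every admissible sequence converges to $\bQ^x_\alpha$. By Proposition~\ref{prop:tight}, this law is supported on regular configurations.

For general $\alpha$, define $\bQ_\alpha^x$ by making the internal curves constant and using the law just constructed for the external links. If there is an internal link, there is one of the form $\{i,i+1\}$. By Lemma~\ref{lem:avoid}(b), its branch shrinks to a point. Given this branch, the others form the same model in a slit domain, whose mapping-out function tends uniformly to the identity by (C4). Induction on $N$ shows that every admissible sequence converges to $\bQ^x_\alpha$.

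Finally, $x\mapsto\bQ^x_\alpha$ is continuous on $\{x_1\le\dots\le x_{2N}\}$. Indeed, admissible sequences exist for every $(\alpha,x)$, by the diagonal construction above. If $x^m\to x$, a slow diagonal sequence of admissible sequences for $(\alpha,x^m)$ is admissible for $(\alpha,x)$. Hence $\bQ_\alpha^{x^m}\to\bQ_\alpha^x$.

\subsection{Identification by resampling}

It remains to show that $\bQ_\alpha^x$ is the unique multiple $\SLE(2)$ with data $(\alpha,x)$. We may discard the internal links.

Couple an admissible sequence so that the branches converge almost surely, and fix a link. Its component in the complement of the other branches has a boundary converging to a Jordan curve, on which the two endpoints are distinct. By (W1), (C3) and Proposition~\ref{prop:one}, the conditional law of its branch converges to chordal $\SLE(2)$ in the limiting Jordan domain. So $\bQ_\alpha^x$ has the resampling property.

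Conversely, let $\bP$ be any multiple $\SLE(2)$ with data $(\alpha,x)$. We separate the endpoints by conditioning, as in \cite{MS16}. For small $R$, let $\xi$ consist of the segments grown from each endpoint $x_j$ until their first exit from $H(x_j,R)$. Let $g$ be the mapping-out function of $\xi$. Chordal $\SLE(2)$ has the domain Markov property and is reversible \cite{Zha08b}. Hence, given $\xi$ and the other curves, the middle part of each curve is a chordal $\SLE(2)$ in the remaining domain.

Thus, given $\xi$, the images of the middle parts under $g$ form a multiple $\SLE(2)$ with distinct endpoints $x'$. By the uniqueness in \cite[Theorem~1.2]{BPW21}, their law is $\bQ_\alpha^{x'}$. Applying (C4) to one cluster after another gives $\sup|g(z)-z|=O(R)$. In particular $|x'-x|=O(R)$. Letting $R\to0$ and using the continuity of $x\mapsto\bQ_\alpha^x$, we get $\bP=\bQ_\alpha^x$. This proves Theorem~\ref{thm:main}. \qed

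\section{Link patterns and boundary visits}\label{sec:further}

\subsection{Proof of Theorem~\ref{thm:patterns}}

(a) Put $\rho=\cZ_\beta/\cZ_\alpha$. In Section~\ref{subsec:conv}, by \eqref{eq:Zlimit}, we can also arrange that $Z_\beta/Z_\alpha$ at $\be_n^{m(n)}$ equals $(1+o(1))\rho(x^{m(n)})$. The factor $\lambda_n$ in Proposition~\ref{prop:exchange} does not depend on the link pattern. So the same asymptotics hold at $\be_n$. Comparing two sequences as before gives $\rho(x^m)/\rho(\tilde x^m)\to1$ whenever $x^m,\tilde x^m\to x$. Therefore $\log\rho$ has a finite limit at $x$, and (a) follows.

(b) Suppose that $\alpha$ has at least two external links at one cluster. We claim that $\PR_N[\alpha]\to0$, and may assume that $Z_\alpha>0$. Take consecutive external links $\{i,j\}$ and $\{i',j'\}$ there, with $i<i'$ in the cluster. Replacing them by $\{i,i'\}$ and $\{j,j'\}$ gives a link pattern $\alpha'$.

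Let $D_n$ be the component of the complement of the other $N-2$ branches that contains these two. By (W1),
\[
\frac{Z_{\alpha'}}{Z_\alpha}\ge\EX_\alpha\Bigg[\frac{Z^{D_n}_{\{i,i'\},\{j,j'\}}}{Z^{D_n}_{\{i,j\},\{i',j'\}}}\Bigg].
\]
Using Theorem~\ref{thm:main}, couple the branches under $\PR_\alpha$ so that they converge almost surely. By (C3), $D_n$ converges, $e_i$ and $e_{i'}$ tend to one prime end, and $e_j$ and $e_{j'}$ tend to prime ends different from it. The four edges are nondegenerate in $D_n$ by Corollary~\ref{cor:basis}(a). Let $S_n$ be the product of their normalizations, and write $G=G_{D_n}$. By (W2) and Lemma~\ref{lem:two}(a), the denominator is at most $G(e_i,e_j)G(e_{i'},e_{j'})=O(S_n)$. By \eqref{eq:ptolemy}, the numerator is
\[
G(e_i,e_{i'})G(e_j,e_{j'})-G(e_i,e_{j'})G(e_{i'},e_j),
\]
which divided by $S_n$ tends to infinity. Fatou's lemma gives $Z_{\alpha'}/Z_\alpha\to\infty$, proving the claim.

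So, with probability tending to one, each cluster has at most one external link. By parity, it has one exactly when its size is odd. The internal branches shrink by Theorem~\ref{thm:main}. Given them, the external branches have the law $\PR_{\hat N}$ in the slit domain, and their marked edges tend to the distinct points $\hat x$. Now apply \eqref{eq:Zlimit} and Theorem~\ref{thm:main}. \qed

\subsection{A boundary-visiting branch}

Call an edge between interior vertices \emph{boundary-neighbouring} if both its ends are also ends of boundary edges. The following extends \cite[Theorem~6.1]{Kar20} from an initial segment on $\Z^2$, with flat boundary at the visits, to the full curve under (IP), with no boundary regularity.

\begin{cor}
In a convergent sequence, let the boundary edges $a_n,b_n$ and the boundary-neighbouring edges $\hat e^1_n,\dots,\hat e_n^{N'}$ converge to distinct real points. Condition the branch from $a_n$ to $b_n$ to traverse $\hat e^1_n,\dots,\hat e_n^{N'}$ in this order, assuming that this is possible. Then it converges weakly to the concatenation of the curves of the multiple $\SLE(2)$ whose links join the successive limit points.
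\end{cor}

\begin{proof}
As in \cite[Lemma~3.2]{KKP20}, delete each $\hat e_n^l$ from the branch and mark a boundary edge at each of its ends. This changes the weight by a constant factor. It gives $N'+1$ branches, whose link pattern is determined by planarity and by the order of the visits. By (C2), the two marked edges at a visit have the same limit. Apply Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Discrete harmonic functions under the invariance principle}\label{app}

We prove Proposition~\ref{prop:basic}. The use of paths given by the maximum principle, together with loops of the walk, comes from \cite{YY11}; see also \cite{Uch17}. The discs $B(z,\rho)$ below are Euclidean discs in the original plane.

\begin{lem}\label{lem:paths}
For every $\eps>0$ there is $\lambda>1$ with the following property. Fix $z$ and $\rho$, and let $n$ be large. Let $f$ be a function on the vertices of $\Gamma_n$, with values in $[0,1]$, that is subharmonic in $B(z,\rho)$. Then for no $t$ do both $\{f\le t\}$ and $\{f\ge t+\eps\}$ contain a lattice path crossing the annulus $B(z,\rho)\setminus B(z,\rho/\lambda)$.
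\end{lem}

\begin{proof}
Fix an integer $m>2/\eps$. For large $\lambda$, a Brownian motion started at distance $\rho/\sqrt\lambda$ from $z$ makes, with probability at least $3/4$, at least $2m$ successive closed loops around $z$ before leaving the annulus. We count only loops that persist under small perturbations of the path. The walk from $o_n$ reaches this distance from $z$, before leaving a large disc, with probability bounded below. By (IP), given this, it then makes $2m$ such loops with probability at least $1/2$, for large $n$.

Each loop shares a vertex with each of the two paths. So the submartingale given by $f$ along the walk makes $m$ upcrossings of $[t,t+\eps]$ with conditional probability at least $1/2$. But Doob's inequality bounds the expected number of upcrossings by $1/\eps<m/2$.
\end{proof}

\subsection{Proof of (i)}

We may assume $|f_n|\le1$. Suppose that $v_n,v_n'$ tend to the same interior point and $f_n(v_n')\ge f_n(v_n)+\eps$. The maximum principle gives paths from $v_n$ and $v_n'$, leaving a fixed disc, on which $f_n\le f_n(v_n)$ and $f_n\ge f_n(v_n')$ respectively. This contradicts Lemma~\ref{lem:paths}, applied to $(f_n+1)/2$. So the $f_n$ are asymptotically equicontinuous in the interior, and have continuous subsequential limits $f$.

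Apply optional stopping to $f_n$ along the walk from $o_n$, between its entrance into $B(z,\rho')$ and its next exit from $B(z,\rho)$, conditionally on this entrance occurring before the exit from a large disc. Letting $n\to\infty$ and then $\rho'\to0$ gives the mean value property. So $f$ is harmonic.

Now suppose that $\phi_n(v_n)\to p$, with $H(p,2r)\subset O$, and that $f_n(v_n)\ge c+\eps$; the other sign is symmetric. There is a path from $v_n$, whose image leaves $H(p,r)$, on which $f_n\ge c+\eps$. By the length--area lemma \cite[Section~2.2]{Pom92}, some semicircles around $p$ of radius $o(1)$, surrounding $\phi_n(v_n)$, have preimages of length $o(1)$. The path crosses them. So it contains a vertex $v_n'$ with $\phi_n(v_n')\to p$ and $\operatorname{dist}(v_n',\partial\Lambda_n)\to0$. Along a subsequence, $v_n'\to z$.

By (C2), for small $\rho$ the component $S_n$ of $\Lambda_n\cap B(z,2\rho)$ containing $v_n'$ has its image in $H(p,r)$. The function $\frac12(f_n-c)^+$ on $S_n$, extended by zero, is subharmonic in $B(z,\rho)$. This remains true if the boundary cuts edges, because the extended function is convex along each edge at a vertex of $S_n$. It is at least $\eps/2$ on our path, and zero on $\partial\Lambda_n$. Both contain lattice paths crossing the annulus of Lemma~\ref{lem:paths}, a contradiction. Hence the convergence holds up to the boundary.

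\subsection{Proof of (ii)}

Let all domains lie in $B(0,R-2)$. Choose discrete domains $\hat\Lambda_n$ between $B(0,R)$ and $B(0,R+o(1))$. Let $\hat G_n$ be their Green's functions, and let $\hat\cG$ be the Green's function of $B(0,R)$.

Let $z_n\to z\in B(0,R)\setminus\{0\}$, and let $|v-z|\ge r$. There is a path from $v$ to $z_n$ on which $\hat G_n(\cdot,z_n)\ge\hat G_n(v,z_n)$. The walk from $o_n$ hits this path before leaving $\hat\Lambda_n$ with probability at least $c(r,z)>0$, by making a loop around $z$. So $\hat G_n(v,z_n)\le\hat G_n(o_n,z_n)/c(r,z)$. By (i) and B\^ocher's theorem,
\[
\hat G_n(\cdot,z_n)/\hat G_n(o_n,z_n)\to\hat\cG(\cdot,z)/\hat\cG(0,z)
\]
away from $z$. Since $\hat G_n$ is symmetric, the numbers $\hat G_n(o_n,z_n)/\hat\cG(0,z)$ for different choices of $z_n$ are asymptotically equal. Scale the weights so that they tend to one. Then, using symmetry once more for $z=0$, we have $\hat G_n\to\hat\cG$ off the diagonal.

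For a convergent sequence $\Lambda_n$, the difference $\hat G_n(\cdot,z_n)-G_n(\cdot,z_n)$ is discrete harmonic and uniformly bounded in $\Lambda_n$. By (i), any subsequential limit of $G_n(\cdot,z_n)$ is harmonic away from the pole, vanishes on the boundary, and has the same logarithmic singularity as $\hat\cG$. It is therefore the Green's function of the limit domain.

\subsection{Proof of (iii)}

Write $\cE(f)=\sum_e\w(e)|\nabla f(e)|^2$. We first construct cutoff functions of bounded energy.

Fix $\rho>0$. Choose $t$ with $\hat\cG(z,z')\le t-2$ for $z,z'\in B(0,R-1)$ with $|z-z'|\ge\rho/3$. Then choose $\delta<\rho/10$ with $\hat\cG(z,z')\ge t+1$ for such $z,z'$ with $|z-z'|\le3\delta$. Take vertices $z_1,\dots,z_J$ converging to a $\delta/2$-dense finite subset of $B(0,R-2)$, and put $f_j=\min(\hat G_n(\cdot,z_j),t)$. Then
\[
\cE(f_j)\le\sum_e\w(e)\,\nabla f_j(e)\,\nabla\hat G_n(\cdot,z_j)(e)=f_j(z_j)\le t .
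\]
For large $n$, we have $f_j=t$ on $B(z_j,\delta)$ by the minimum principle, and $f_j\le t-1$ in $B(0,R-2)$ at distance at least $\rho/3$ from $z_j$. Give each edge the length $\ell(e)=\sum_j|\nabla f_j(e)|$. Then $\sum_e\w(e)\ell(e)^2\le J^2t$, and every path in $\Lambda_n$ of diameter at least $\rho$ has length at least one.

By (C2), we can choose $\rho$ so that this applies to every path along which $|\phi_n-p|$ changes by at least $r/20$ within $H(p,2r)$. Consider functions $(1-\operatorname{dist}_\ell(\cdot,S))^+$, with distances measured along edges between interior vertices. They provide functions $\chi,\psi$ with values in $[0,1]$ such that
\begin{itemize}
\item $\chi=1$ for $|z-p|\le1.4r$, and $\chi=0$ for $|z-p|\ge1.6r$;
\item $\psi=1$ for $1.3r\le|z-p|\le1.7r$, and $\psi=0$ unless $1.1r<|z-p|<1.9r$;
\item their energies $\cE^\circ(\chi)$ and $\cE^\circ(\psi)$, summed over edges between interior vertices, are at most $J^2t$.
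\end{itemize}

Let $u=G_n\mu$ and $v=G_n\nu$. Both vanish on the boundary. Summation by parts gives
\[
\langle\mu,v\rangle=\langle\chi,\,vLu-uLv\rangle=\sum_{xy}\w(xy)\,(\chi(x)-\chi(y))\,(u(x)v(y)-v(x)u(y)),
\]
where the last sum is over edges between interior vertices. For large $n$, $\psi=1$ at both ends of each contributing edge. By the Cauchy--Schwarz inequality,
\[
|\langle\mu,v\rangle|\le\cE^\circ(\chi)^{1/2}\Big(\max_T|u|\,\cE(\psi v)^{1/2}+\max_T|v|\,\cE(\psi u)^{1/2}\Big).
\]
Since $Lu=0$ on the support of $\psi$,
\[
\cE(\psi u)=\langle\psi^2u,Lu\rangle+\sum_{xy}\w(xy)\,u(x)u(y)\,(\psi(x)-\psi(y))^2\le\cE^\circ(\psi)\max_T|u|^2 .
\]
The same bound holds for $v$. This proves (iii). \qed

\end{document}
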